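\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short construction of incomparable H.I. spaces]
{A short construction of a continuum of totally incomparable reflexive
hereditarily indecomposable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gasparis's theorem that there are
continuum many totally incomparable reflexive hereditarily indecomposable
Banach spaces. One blocking lemma both produces the vectors we need and gives
the upper estimates for their sums. The existence of a hereditarily
indecomposable space is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real and infinite-dimensional, and subspaces are closed and
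infinite-dimensional. A space is \emph{hereditarily indecomposable} (H.I.) if
it has no subspaces $Y,Z$ with $Y\cap Z=\{0\}$ and $Y+Z$ closed. Two spaces
are \emph{totally incomparable} if no subspace of one is isomorphic to a
subspace of the other.

\begin{theorem}[Gasparis {\cite[Theorem 1.1]{Ga}}]
There is a family $(X_t)_{t\in\mathbb R}$ of pairwise totally incomparable
reflexive H.I. spaces.
\end{theorem}

\subsection*{Previous proofs}
Gowers and Maurey \cite{GM}, building on Schlumprecht \cite{S}, constructed the
first H.I. space, and it is reflexive. Gasparis proved the theorem using
Schreier families, repeated averages, a decomposition lemma for trees of
functionals, the infinite Ramsey theorem and the Kuratowski--Mycielski theorem.

The shortest later derivations that I know are those of Ferenczi and Galego
\cite[Section 4]{FG}. They vary a real parameter in the construction of
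\cite{GM2}, or in a family of uniformly convex H.I. spaces (cf.\ \cite{F}). The
theorem also follows from the asymptotic $\ell_p$ H.I. spaces of Deliyanni and
Manoussakis \cite{DM}. These deductions are brief, but each rests on a full
H.I. construction.

The technical core of such a construction is an upper estimate for sums of
``rapidly increasing sequences''. In \cite{GM} it is proved by an induction
with concave functions and fractional lengths of intervals (Lemma 5 of the
arXiv version). In \cite{Ga} it comes from the tree decomposition. In the now
standard scheme \cite{AT} it comes from the ``basic inequality'' and
computations in an auxiliary space.

\subsection*{What is new}
The proof below has no such step. The usual constructions begin with James's
blocking argument \cite{J}, which finds vectors on which all functionals of
small weight are small. We state that argument quantitatively
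(Lemma~\ref{block}) and show that it already gives the upper estimates. If a
sum is large, then some partial sum cannot be normed by a small weight. If
large weights are excluded too, only one weight is left to norm it. This gives
the H.I. property, the shrinking property and total incomparability.

As a result we use no trees, auxiliary space, Schreier families or descriptive
set theory, and the only numerical parameters are $m_1=16$ and
$m_{j+1}=m_j^{m_j}$. The theorem is proved in full. Gasparis's examples are in
addition asymptotic $\ell_1$; this is not part of the theorem, and we do not
claim it for ours.

The other ideas are borrowed. The norming set is of the type used in
\cite{GM,AD,AT}. The coding is due to Maurey and Rosenthal \cite{MR}, and we use
it with alternating sums as in \cite{GM}. Lemma~\ref{block}(a) is a variant of
Lemmas 1 and 2 in the arXiv version of \cite{GM}. Our separated sequences are a
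reduced form of rapidly increasing sequences, and the pairs in
Corollary~\ref{cor}(b) are the usual ``exact pairs''. As in \cite{Ga}, two
spaces are told apart by a lower estimate that holds in one and fails
throughout the other.

\subsection*{Notation and quoted facts}
Vectors and functionals are elements of $c_{00}$, the space of finitely
supported sequences, with unit vectors $(e_i)$ and the usual pairing. For a
finite interval $E\subset\mathbb N$, possibly empty, $Ex$ is the restriction of
$x$ to $E$. The smallest interval containing $\supp x$ is $\ran x$. For nonzero
$x,y$ we write $x<y$ if $\max\supp x<\min\supp y$. A \emph{block sequence} is
an infinite sequence $x_1<x_2<\cdots$. For a finite interval $I$ of indices we
write $x_I=\sum_{i\in I}x_i$.

We use the following count twice.
\begin{itemize}
\item[(C)] If $g_1<\dots<g_k$ and $z_1<\dots<z_r$, then $\supp g_l$ meets
$\supp z_i$ for at most $k+r$ pairs $(l,i)$.
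\end{itemize}
Indeed, distinct such pairs have distinct sums $l+i$.

We quote only three textbook facts about a space with a basis. They are due to
Bessaga and Pe\l czy\'nski and to James; see \cite[Sections 1.a, 1.b]{LT}.
\begin{itemize}
\item[(F1)] For every subspace $Y$ and $\varepsilon>0$ there are a normalized
block sequence $(x_i)$ and a linear map $R$ from its closed span into $Y$ with
$\|Rx-x\|\le\varepsilon\|x\|$ for all $x$.
\item[(F2)] A weakly null sequence that is bounded away from $0$ has a
subsequence equivalent to a block sequence.
\item[(F3)] The space is reflexive if the basis is boundedly complete and
shrinking. Shrinking means that every normalized block sequence is weakly null.
\end{itemize}

\section{The spaces}

Let $m_1=16$, $m_{j+1}=m_j^{m_j}$ and $M=\{m_1,m_2,\dots\}$. The elements of
$M$ are called \emph{weights}, and the letters $m,v,w$ always denote weights.
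Note that
\[
2^m\ge m^4,\qquad\text{and}\qquad w<m\ \text{ implies }\ w^w\le m .
\]
Let $S=\{m_1,m_3,m_5,\dots\}$, fix a bijection
$\rho\colon\mathbb Q\to M\setminus S$, and put
\[
A_t=\{\rho(q):q<t\}\qquad(t\in\mathbb R).
\]
Fix $t$ and write $A=A_t$. Call the weights outside $A\cup S$ \emph{unused}.
Both $A$ and the set of unused weights are infinite.

There are countably many tuples $(m,f_1,\dots,f_k)$ in which $m\in S$, $k\ge0$,
and the $f_i\in c_{00}$ have rational coordinates. Choose an injection $\sigma$
from these tuples into $A$ such that $\sigma(m,f_1,\dots,f_k)>m$.

Let $W_m$ $(m\in M)$ be the smallest sets of rational vectors that obey the
following rule, where $W=\{\pm e_i:i\in\mathbb N\}\cup\bigcup_mW_m$. If
$f_1<\dots<f_k$ are in $W$, $1\le k\le m^m$, and $E$ is an interval, then
\begin{equation}\label{rule}
\pm\frac1m\,E(f_1+\dots+f_k)\in W_m,
\end{equation}
provided that either
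\begin{itemize}
\item $m\in A$, or
\item $m\in S$ and $f_i\in W_{\sigma(m,f_1,\dots,f_{i-1})}$ for every $i\le k$.
\end{itemize}
By minimality every element of $W_m$ arises in this way, and $W_m=\emptyset$ if
$m$ is unused. For $x\in c_{00}$ put
\begin{equation}\label{norm}
p_m(x)=\sup_{g\in W_m}|g(x)|,\qquad
\|x\|=\sup_{g\in W}|g(x)|=\max\Bigl\{\|x\|_\infty,\ \sup_m p_m(x)\Bigr\},
\end{equation}
with $p_m=0$ if $m$ is unused. Let $X_t$ be the completion of
$(c_{00},\|\cdot\|)$.

The sets $W$ and $W_m$ are symmetric and closed under restriction to intervals.
Their elements have coordinates bounded by $1$ and by $1/m$, respectively.
Hence
\begin{equation}\label{easy}
\|Ex\|\le\|x\|,\qquad p_m(Ex)\le p_m(x),\qquad p_m(x)\le\|x\|_{\ell_1}/m .
\end{equation}
In particular $(e_i)$ is a normalized basis of $X_t$. We also have
\begin{equation}\label{lower}
\Bigl\|\sum_{i=1}^n x_i\Bigr\|\ge\frac1m\sum_{i=1}^n\|x_i\|
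\qquad\text{if } m\in A,\ n=m^m,\ x_1<\dots<x_n .
\end{equation}
To see this, take $f_i\in W$ almost norming $x_i$, restrict it to $\ran x_i$,
and apply \eqref{rule}.

\section{Two lemmas}

Let $m\in M$ and $n=m^m$. Call a sequence $x_1<\dots<x_n$ in the unit ball
\emph{$m$-separated} if, for each weight $w>m$, we have $p_w(x_i)\le4/n$ for
all but at most one $i$.

\begin{lemma}\label{block}
Let $m\in M$ and $n=m^m$. Let $x_1<\dots<x_n$ lie in the unit ball, and suppose
that $\|x_1+\dots+x_n\|\ge n/m^2$. Then there is an interval $I$ with
$\|x_I\|\ge m^2$ such that $u=x_I/\|x_I\|$ has the following properties.
\begin{enumerate}
\item[(a)] $p_w(u)\le4/w$ for all $w<m$.
\item[(b)] If $(x_i)$ is $m$-separated, then $p_w(u)\le4/m$ for all $w>m$, and
$p_m(u)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\ge0$ be the least integer for which some interval
$I\subset\{1,\dots,n\}$ satisfies
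\[
|I|=m^d\qquad\text{and}\qquad\|x_I\|\ge m^2(m/2)^d,
\]
and fix such an $I$. The value $d=m$ qualifies because $2^m\ge m^4$, and $d=0$
does not because $\|x_i\|\le1$. Cut $I$ into $m$ intervals of length $m^{d-1}$,
and write accordingly $x_I=z_1+\dots+z_m$. By the minimality of $d$,
\[
\|z_i\|<m^2(m/2)^{d-1}\le\frac2m\|x_I\|\qquad(i\le m).
\]

(a) Let $w<m$ and let $g=\pm\frac1wE(g_1+\dots+g_k)\in W_w$ be as in
\eqref{rule}. Then $k\le w^w\le m$. By (C), at most $2m$ of the numbers
$g_l(Ez_i)$ are nonzero. So
\[
|g(x_I)|\le\frac1w\cdot2m\cdot\frac2m\|x_I\|=\frac4w\|x_I\| .
\]

(b) For $w>m$, separation gives $p_w(x_I)\le1+n\cdot4/n=5$, so
$p_w(u)\le5/m^2\le4/m$. Also $\|u\|_\infty\le1/m^2$. Together with (a), this
shows that every term other than $p_m(u)$ in the formula \eqref{norm} for
$\|u\|$ is at most $1/4$. Since $\|u\|=1$, we get $p_m(u)=1$.
\end{proof}

\begin{lemma}\label{sep}
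Let $(x_i)$ be a normalized block sequence, $m\in M$ and $n=m^m$. There is an
$m$-separated sequence $u_1<\dots<u_n$ of vectors of the form $x_I/\|x_I\|$.
\end{lemma}

\begin{proof}
For $u\in c_{00}$, the set $B(u)=\{w>m:p_w(u)>4/n\}$ is finite by \eqref{easy}.
We need the sets $B(u_j)$ to be pairwise disjoint.

Given $u_1,\dots,u_{j-1}$, choose $v\in A$ larger than every element of
$\bigcup_{i<j}B(u_i)$. Take $v^v$ consecutive terms of $(x_i)$ lying after
$u_1,\dots,u_{j-1}$. By \eqref{lower}, Lemma~\ref{block}(a) applies to them with
$v$ in place of $m$. It gives $u_j$ with $p_w(u_j)\le4/w$ for all $w<v$. Every
weight $w>m$ is at least $n$, so $B(u_j)$ has no element below $v$.
\end{proof}

\begin{corollary}\label{cor}
Let $m\in M$ and $n=m^m$.
\begin{enumerate}
\item[(a)] If $m$ is unused, every $m$-separated sequence satisfies
$\|u_1+\dots+u_n\|<n/m^2$.
\item[(b)] If $m\in A$, then for every block sequence there are $y$ in its
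linear span and $f\in W_m$ with
\[
\|y\|\le1,\quad f(y)=\tfrac12,\quad\supp f\subset\ran y,\quad
p_w(y)\le\frac4{\min(w,m)}\ \text{ for all } w\ne m .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Otherwise Lemma~\ref{block}(b) gives $u$ with $p_m(u)=1$, whereas $p_m=0$.

(b) By Lemma~\ref{sep}, the span contains an $m$-separated sequence of unit
vectors. By \eqref{lower}, Lemma~\ref{block} applies to it and gives a unit
vector $u$ with $p_m(u)=1$ and $p_w(u)\le4/\min(w,m)$ for $w\ne m$. Choose
$f\in W_m$ with $f(u)>1/2$, restrict $f$ to $\ran u$, and put $y=u/(2f(u))$.
\end{proof}

\section{Proof of the theorem}

\subsection*{$X_t$ is reflexive}
We check (F3). Suppose that $\sum a_je_j$ diverges but has partial sums bounded
by $C$. Then there are $\delta>0$ and successive intervals $E_i$ with
$\|\sum_{j\in E_i}a_je_j\|\ge\delta$. By \eqref{easy} we may enlarge the $E_i$
so that they partition $\mathbb N$. Now \eqref{lower} gives
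$C\ge\delta m^{m-1}$ for all $m\in A$, which is impossible. So the basis is
boundedly complete.

If it is not shrinking, there are a normalized block sequence $(x_i)$, a
norm-one $\varphi\in X_t^*$ and $\delta>0$ with $\varphi(x_i)\ge\delta$ for all
$i$. Since $\|x_I\|\le|I|$, we have $\varphi(x_I/\|x_I\|)\ge\delta$ for every
nonempty $I$. For each unused $m$, Lemma~\ref{sep} and Corollary~\ref{cor}(a)
then give
\[
\delta n\le\|u_1+\dots+u_n\|<n/m^2 .
\]
This fails when $m$ is large.

\subsection*{$X_s$ and $X_t$ are totally incomparable for $s<t$}
Suppose not. By (F1) there are a normalized block sequence $(x_i)$ in $X_s$ and
an isomorphic embedding $T$ of its closed span into $X_t$. The sequence
$(x_i)$ is weakly null, and hence so is $(Tx_i)$. By (F2), after passing to a
subsequence and changing $T$, we may assume that $(Tx_i)$ is a block sequence
and that $\|x\|\le\|Tx\|\le K\|x\|$ for some constant $K$.

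Let $m\in A_t\setminus A_s$ and $n=m^m$. Apply Lemma~\ref{sep} to $(x_i)$ in
$X_s$ to get $u_1<\dots<u_n$. The vectors $Tu_1<\dots<Tu_n$ have norm at least
$1$, and $m$ is unused in $X_s$. By \eqref{lower} in $X_t$ and
Corollary~\ref{cor}(a) in $X_s$,
\[
\frac nm\le\Bigl\|\sum_{i=1}^nTu_i\Bigr\|
\le K\Bigl\|\sum_{i=1}^nu_i\Bigr\|<\frac{Kn}{m^2}.
\]
Thus $m<K$. This is a contradiction, since $A_t\setminus A_s$ is infinite.

\subsection*{$X_t$ is H.I}
Suppose not. By the open mapping theorem there are subspaces $Y_0,Z_0$ and
$c\in(0,1]$ with $\|y-z\|\ge c(\|y\|+\|z\|)$ for $y\in Y_0$ and $z\in Z_0$. By
(F1) with $\varepsilon=c/4$, there are two block sequences whose linear spans
$Y,Z$ satisfy
\begin{equation}\label{angle}
\|y-z\|\ge\frac c2\,\|y+z\|\qquad(y\in Y,\ z\in Z).
\end{equation}

Fix $m\in S$ with $m>4/c$, and let $n=m^m$. Choose $y_1<\dots<y_n$ and
$f_1<\dots<f_n$ recursively, with $y_i\in Y$ for even $i$ and $y_i\in Z$ for odd
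$i$. The pair $(y_i,f_i)$ is given by Corollary~\ref{cor}(b), applied to a tail
of the relevant block sequence and to the weight
\[
w_i=\sigma(m,f_1,\dots,f_{i-1})\in A .
\]
Then $\frac1m(f_1+\dots+f_n)\in W_m$, so
\begin{equation}\label{plus}
\|y_1+\dots+y_n\|\ge\frac n{2m}.
\end{equation}
Each $w_i$ exceeds $m$, and every weight above $m$ is at least $n$. Therefore
\begin{equation}\label{small}
p_w(y_i)\le4/n\qquad\text{whenever } w>m \text{ and } w\ne w_i .
\end{equation}
The $w_i$ are distinct because $\sigma$ is injective. So the sequence
$x_i=(-1)^iy_i$ is $m$-separated.

We claim that $p_m(x_I)\le1$ for every interval $I\subset\{1,\dots,n\}$. Let
$g=\pm\frac1mE(g_1+\dots+g_k)\in W_m$, where $k\le n$, $g_l\in W_{v_l}$ and
$v_l=\sigma(m,g_1,\dots,g_{l-1})>m$. Then
\[
m\,|g(x_I)|=\Bigl|\sum_{l\le k}\sum_{i\in I}(-1)^ig_l(Ey_i)\Bigr| .
\]
We split the terms into two groups.

\emph{Terms with $v_l\ne w_i$.} By (C), at most $2n$ of them are nonzero. By
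\eqref{small} and \eqref{easy}, each has modulus at most $4/n$. Together they
contribute at most $8$.

\emph{Terms with $v_l=w_i$.} Since $\sigma$ is injective, this equality holds
exactly when $l=i$ and $g_j=f_j$ for all $j<i$. So these are the terms with
$l=i\le r$, for some $r$ such that $g_i=f_i$ for all $i<r$. Each has modulus at
most $1$. Set aside the term with $i=r$, and the at most two terms for which
$E$ meets $\ran y_i$ without containing it. The remaining nonzero terms equal
$(-1)^i/2$, where $i$ runs over the interval
$\{i\in I:i<r,\ \ran y_i\subset E\}$. Their sum has modulus at most $1/2$.

Hence $m|g(x_I)|\le8+3+\frac12<m$, which proves the claim.

If $\|x_1+\dots+x_n\|\ge n/m^2$, then Lemma~\ref{block}(b) gives an interval $I$
with $p_m(x_I)=\|x_I\|\ge m^2$, contrary to the claim. So, by \eqref{plus}, the
vectors $y=\sum_{i\text{ even}}y_i\in Y$ and $z=\sum_{i\text{ odd}}y_i\in Z$
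satisfy
\[
\|y-z\|=\|x_1+\dots+x_n\|<\frac n{m^2}\le\frac2m\|y+z\|<\frac c2\|y+z\| .
\]
This contradicts \eqref{angle} and completes the proof of the theorem. \qed

\end{document}
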